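\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tp}{\mathrm{T}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\subjclass[2020]{Primary 37A25; Secondary 37A50, 60F05}
\thanks{{\it Keywords}: heterochaos baker map, nonstationary dynamical system, memory loss, functional correlation bound, normal approximation}

\title[Heterochaos baker maps without inducing]
{Memory loss and normal approximation for nonstationary heterochaos baker maps without inducing}
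\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lepp\"anen and Takahasi proved exponential memory loss for compositions of heterochaos baker maps with mostly expanding center, using induced maps and an iterated coupling. We give a short elementary proof (Theorem~\ref{thm:ml}), which also removes their admissibility condition on the parameters. It rests on two facts: each map has $M+1$ full branches of constant Jacobian, and the corresponding cylinders are exponentially small on average. The same facts give their functional correlation bound with an exponential instead of a stretched exponential rate (Theorem~\ref{thm:fcb}), and sharper forms of their two theorems on the multivariate central limit theorem (Theorems~\ref{thm:clt} and~\ref{thm:nearby}).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a nonstationary dynamical system the law of evolution changes at every step, and the state at time $n$ is obtained by applying a composition $T_{1,n}=T_n\circ\cdots\circ T_1$. The first statistical question about such a system is whether it loses memory, that is, whether two regular initial distributions approach each other as they evolve \cite{SYZ13,KL21}. Finer questions concern limit theorems for sums along orbits \cite{CR07,HNTV17,NTV18}. Functional correlation bounds \cite{L17} link the two, and lead to rates of convergence in the central limit theorem (CLT) and the invariance principle \cite{LS20,HL26,FW26}.

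This paper concerns the heterochaos baker maps of \cite{STY21,TY23}. These piecewise affine maps of the square expand one coordinate, while the other, called central, is expanded in one region and contracted in another. For a single map, Takahasi \cite{T25} proved exponential mixing by a tower construction when the central Lyapunov exponent is nonzero, and Takahasi and Tsujii \cite{TT25} found the polynomial rate when it vanishes. Alves and Bahsoun \cite{AB26} gave a proof without towers for a single map whose center contracts on average.

Nonstationary compositions with mostly expanding center were treated by Lepp\"anen and Takahasi \cite{LT26}. Their proof of exponential memory loss builds a time-dependent Markov diagram, extracts Gibbs--Markov induced maps from it, bounds the inducing times by counting paths, and applies a coupling scheme in the style of \cite{KKM19,KL21} on an extended space. The path count requires an admissibility condition on the range of the parameters. We know of no other proof for nonstationary compositions.

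Our purpose is to show that these constructions can be dispensed with. A heterochaos baker map has $2M$ affine branches. The $M$ branches that contract the center have the same Jacobian, and their images tile the square. We regard them as \emph{one} branch, which is discontinuous but onto. The map then has $M+1$ full branches of constant Jacobian. Consequently, a probability density that is constant on the cylinders of length $n$ becomes exactly uniform after $n$ steps. The diameter of a cylinder is controlled by a sum of independent signs with positive drift, so a H\"older density is exponentially close in $L^1$ to one that is constant on cylinders. This is the entire proof of memory loss, and it is carried out in Sections~\ref{sec:dyn} and~\ref{sec:ml}. The functional correlation bound then follows from one change of variables.

Several ingredients have a history. Forgetting the labels of one family of symbols is Krieger's device for the Dyck shift \cite{Kri74}. It was brought to heterochaos baker maps in \cite{TY23,STYY}, and the latter paper establishes the Bernoulli property of the Lebesgue measure. Turning contraction on average into a moment bound is standard for iterated random functions \cite{DF99}, and is applied in \cite{AB26} to the forward fiber maps; here it is applied to inverse branches. Comparing a function of independent symbols with a copy in which distant symbols are resampled is also a familiar method \cite{W05}. Our contribution is the diameter estimate for the merged cylinders in Proposition~\ref{prop:main}, and the observation that it can replace both inducing and the coupling scheme. The passage from correlation bounds to the CLT is a condensed form of the argument of \cite{LS20}, which \cite{LT26} also follows. All proofs are given in full, and no result of these papers is assumed.

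\subsection*{Organization of the paper}
Sections~\ref{sec:map} and~\ref{sec:results} contain the definitions and the four theorems. Section~\ref{sec:dyn} describes the cylinders and estimates their size. The theorems are proved in turn in Sections~\ref{sec:ml} to~\ref{sec:nearby}.

\subsection{The heterochaos baker map}\label{sec:map}
Fix an integer $M\ge2$. Let $X=[0,1)^2$, with coordinates $x=(x_u,x_c)$ and Lebesgue measure $m$. For $a\in(0,\frac1M)$ and $1\le i\le M$ put
\[
J_i=\Bigl[\frac{i-1}M,\frac iM\Bigr),\quad
\Omega_a(\alpha_i)=[(i-1)a,ia)\times[0,1),\quad
\Omega_a(\beta_i)=[Ma,1)\times J_i .
\]
The heterochaos baker map $f_a\colon X\to X$ is given by
\[
f_a(x)=\begin{cases}
\Bigl(\dfrac{x_u}{a}-i+1,\ \dfrac{x_c+i-1}{M}\Bigr)&\text{if }x\in\Omega_a(\alpha_i),\\[3mm]
\Bigl(\dfrac{x_u-Ma}{1-Ma},\ Mx_c-i+1\Bigr)&\text{if }x\in\Omega_a(\beta_i).
\end{cases}
\]
In \cite{LT26} the map is defined on the closed square. Our $X$ is a forward invariant subset of full measure, so the difference does not affect any statement below. The central Lyapunov exponent of $f_a$ is $(1-2Ma)\log M$, and the center is called \emph{mostly expanding} when $a<\frac1{2M}$.

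\subsection{Statements of results}\label{sec:results}
Let $(a_k)_{k\ge1}$ be any sequence such that, for some constants $\underline a$ and $\overline a$,
\begin{equation}\label{eq:range}
0<\underline a\le a_k\le\overline a<\frac1{2M}\quad\text{for all }k\ge1.
\end{equation}
Write $T_k=f_{a_k}$ and $T_{1,n}=T_n\circ\cdots\circ T_1$, with $T_{1,0}=\mathrm{id}$. The admissible sequences of \cite{LT26} are those whose infimum $\underline a$ and supremum $\overline a$ satisfy both \eqref{eq:range} and $\underline a>(4M\overline a-1)/(4M^2\overline a)$. We do not need the last inequality.

Fix $\theta\in(0,1]$. For a function $g$ on $X$, let $|g|_\theta$ be its $\theta$-H\"older constant in the Euclidean metric, and let $\|g\|_\theta=\|g\|_\infty+|g|_\theta$. The total variation norm of a signed measure $\nu$ is written $|\nu|$. Our rate of decay is the number $q$ defined by
\begin{equation}\label{eq:q}
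p=M\overline a,\quad \kappa=1-M\underline a,\quad
z=\max\Bigl\{\kappa^\theta,\sqrt{\frac p{1-p}}\Bigr\},\quad
q=\frac pz+(1-p)z .
\end{equation}
Since $p<\frac12$ and $\kappa<1$, we have $\frac p{1-p}<z<1$. Hence $1-q=(1-z)(1-p-p/z)>0$, and so $q\in(0,1)$.

\begin{thm}[Exponential memory loss]\label{thm:ml}
If $\mu$ is a probability measure on $X$ with a $\theta$-H\"older density $\rho$, then
\[
|(T_{1,n})_*\mu-m|\le\sqrt2\,|\rho|_\theta\,q^n\quad\text{for all }n\ge1.
\]
In particular, if $\mu_1,\mu_2$ are probability measures with $|d\mu_i/dm|_\theta\le L$, then
\[
|(T_{1,n})_*\mu_1-(T_{1,n})_*\mu_2|\le2\sqrt2\,L\,q^n .
\]
\end{thm}

This contains \cite[Theorem~1.1]{LT26}, with $C_L=2\sqrt2L$ and $C'=-\log q$.

From now on $\mu$ is a probability measure with a $\theta$-H\"older density $\rho$. The letter $C$ denotes constants that depend only on $\theta$, $M$, $\underline a$, $\overline a$ and an upper bound for $|\rho|_\theta$. The densities in \cite{LT26} are Lipschitz and bounded away from zero. They are covered because $|\rho|_\theta\le\sqrt2|\rho|_1$.

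For $F\colon X^n\to\bR$, let $|F|_\theta$ be the supremum of the $\theta$-H\"older constants of the functions obtained by freezing all but one of the $n$ variables. Put $\|F\|_\theta=\|F\|_\infty+|F|_\theta$.

\begin{thm}[Functional correlation bound]\label{thm:fcb}
Let $1\le l<n$ and $0\le i_1<\dots<i_n$ be integers, and let $F\colon X^n\to\bR$ satisfy $\|F\|_\theta<\infty$. Set
\[
H(x,y)=F\bigl(T_{1,i_1}(x),\dots,T_{1,i_l}(x),T_{1,i_{l+1}}(y),\dots,T_{1,i_n}(y)\bigr).
\]
Then
\[
\Bigl|\int H(x,x)\,d\mu(x)-\iint H(x,y)\,d\mu(x)\,d\mu(y)\Bigr|\le C\|F\|_\theta\,q^{\,i_{l+1}-i_l}.
\]
\end{thm}

In \cite[Theorem~1.2]{LT26} the last factor is $(i_l+1)e^{-C'\sqrt{i_{l+1}-i_l}}$, and the authors suggest there that this rate is not optimal.

Next, let $g_k\colon X\to\bR^d$, $k\ge0$, satisfy $\|g_k\|_\theta\le L$ for some $L\ge1$. Define
\[
\bar g_k=g_k-\int g_k\circ T_{1,k}\,d\mu,\quad
S_N=\sum_{k=0}^{N-1}\bar g_k\circ T_{1,k},\quad
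\Sigma_N=\int S_NS_N^\tp\,d\mu .
\]
Let $\lambda_N$ be the least eigenvalue of $\Sigma_N$. When $\lambda_N>0$, put $W_N=\Sigma_N^{-1/2}S_N$. With $Z$ a standard normal vector in $\bR^d$, the Wasserstein-1 distance is
\[
d_\cW(W_N,Z)=\sup_h\Bigl|\int h(W_N)\,d\mu-\bE h(Z)\Bigr|,
\]
where $h$ ranges over the $1$-Lipschitz functions $\bR^d\to\bR$.

\begin{thm}[Error bound in the multivariate CLT]\label{thm:clt}
Whenever $\lambda_N>0$,
\[
d_\cW(W_N,Z)\le CL^3N\lambda_N^{-3/2}\max\{1,\log\lambda_N\}+6\sqrt d\,L\lambda_N^{-1/2}.
\]
In particular, $W_N$ converges to $Z$ in distribution if $\lambda_N^{-1}=o\bigl((N\log N)^{-2/3}\bigr)$.
\end{thm}

The first term in \cite[Theorem~1.3]{LT26} has an additional factor $\sqrt d\,(1+\log^4N)$.

A function $g\colon X\to\bR^d$ is \emph{not a coboundary for $f_a$ in any direction} if there are no unit vector $v$, function $\chi\in L^2(m)$ and constant $c$ with $\langle v,g\rangle=\chi-\chi\circ f_a+c$ almost everywhere.

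\begin{thm}[Rate for nearby maps]\label{thm:nearby}
Let $a\in(0,\frac1{2M})$ and $\mu=m$. Let $g_k=g$ for all $k$, where $g$ is $\theta$-H\"older and not a coboundary for $f_a$ in any direction. There is $\ve\in(0,\min\{a,\frac1{2M}-a\})$ such that, if $|a_k-a|<\ve$ for all $k$, then as $N\to\infty$,
\[
\lambda_N^{-1}=O(N^{-1})\quad\text{and}\quad d_\cW(W_N,Z)=O(N^{-1/2}\log N).
\]
\end{thm}

In \cite[Theorem~1.4]{LT26} the function $g$ is Lipschitz and the rate is $N^{-1/2}\log^5N$.

\section{Dynamics of the compositions}\label{sec:dyn}

\subsection{Full-branch structure}
The following proposition contains all the dynamics needed for Theorems~\ref{thm:ml} to~\ref{thm:clt}.

\begin{prop}[Full-branch structure]\label{prop:main}
For each $n\ge1$ there is a finite partition $\cP_n$ of $X$ into Borel sets of positive measure with the following properties.
\begin{itemize}
\item[(a)] $T_{1,n}$ maps each $P\in\cP_n$ bijectively onto $X$, with a Borel inverse, and
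\[
m(P\cap T_{1,n}^{-1}(B))=m(P)\,m(B)\quad\text{for every Borel set }B\subset X.
\]
\item[(b)] For $0\le k\le n$,
\[
\sum_{P\in\cP_n}m(P)\bigl(\diam T_{1,k}(P)\bigr)^\theta\le\sqrt2\,q^{n-k}.
\]
\end{itemize}
\end{prop}

Summing (a) over $P$ recovers the invariance of $m$ under $T_{1,n}$.

\subsection{Inverse branches}
Let $\Omega_a(\alpha)=\bigcup_{i}\Omega_a(\alpha_i)$ and $\cA=\{\alpha,\beta_1,\dots,\beta_M\}$. The map $f_a$ sends $\Omega_a(\alpha_i)$ onto the strip $[0,1)\times J_i$, with Jacobian $1/(Ma)$, and these strips partition $X$. Thus $f_a\colon\Omega_a(\gamma)\to X$ is a bijection for \emph{every} $\gamma\in\cA$. Its inverse $\psi_{a,\gamma}$ is given by
\begin{equation}\label{eq:branches}
\begin{aligned}
\psi_{a,\alpha}(y)&=\bigl(a(y_u+i-1),\ My_c-i+1\bigr)\qquad\text{if }y_c\in J_i,\\
\psi_{a,\beta_i}(y)&=\Bigl(Ma+(1-Ma)y_u,\ \frac{y_c+i-1}M\Bigr).
\end{aligned}
\end{equation}
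The Jacobians are constant, so for every Borel set $B$,
\begin{equation}\label{eq:jac}
m(\psi_{a,\gamma}(B))=p_a(\gamma)\,m(B),\quad\text{where }p_a(\alpha)=Ma,\ \ p_a(\beta_i)=\frac{1-Ma}M .
\end{equation}

Although $\psi_{a,\alpha}$ is discontinuous, it is affine on each strip $[0,1)\times J_i$. This suggests measuring the size of sets with $M$-adic intervals. For an integer $r\ge0$, call $B\subset X$ \emph{$r$-small} if $B\subset I\times J$, where $I,J\subset[0,1)$ are intervals such that
\[
|I|\le\kappa^r\quad\text{and}\quad J=[jM^{-r},(j+1)M^{-r})\ \text{ for some integer }j.
\]
Every subset of $X$ is $0$-small, and we declare every subset to be $r$-small for $r<0$ as well. Put $\phi(\alpha)=-1$ and $\phi(\beta_i)=1$.

\begin{lemma}\label{lem:small}
Let $a\in[\underline a,\frac1M)$, $\gamma\in\cA$ and $r\in\mathbb Z$. If $B$ is $r$-small, then $\psi_{a,\gamma}(B)$ is $(r+\phi(\gamma))$-small.
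\end{lemma}

\begin{proof}
We may assume $r+\phi(\gamma)\ge1$. Then $r\ge0$, and $B\subset I\times J$ as above. The map $\psi_{a,\beta_i}$ multiplies the length of $I$ by $1-Ma\le\kappa$, and takes $J$ to an $M$-adic interval of length $M^{-r-1}$. If $\gamma=\alpha$, then $r\ge2$, so $J$ lies in a single $J_i$ and $\psi_{a,\alpha}$ is affine on $I\times J$. It shortens $I$, and takes $J$ to an $M$-adic interval of length $M^{-r+1}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}
For $\omega\in\cA^n$ define
\[
\psi_\omega=\psi_{a_1,\omega_1}\circ\cdots\circ\psi_{a_n,\omega_n},\qquad P_\omega=\psi_\omega(X).
\]
The \emph{cylinder} $P_\omega$ is the set of $x$ with $T_{1,j-1}(x)\in\Omega_{a_j}(\omega_j)$ for $1\le j\le n$. Hence $\cP_n=\{P_\omega\colon\omega\in\cA^n\}$ is a partition of $X$, and $\psi_\omega$ is the inverse of $T_{1,n}|_{P_\omega}$. By \eqref{eq:jac},
\begin{equation}\label{eq:product}
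m(P_\omega\cap T_{1,n}^{-1}(B))=m(\psi_\omega(B))=m(B)\prod_{j=1}^np_{a_j}(\omega_j).
\end{equation}
Taking $B=X$ identifies the product as $m(P_\omega)$, which proves (a).

For (b), note that $T_{1,k}(P_\omega)=\psi_{a_{k+1},\omega_{k+1}}\circ\cdots\circ\psi_{a_n,\omega_n}(X)$. By Lemma~\ref{lem:small}, this set is $s$-small with $s=\sum_{j=k+1}^n\phi(\omega_j)$. As $\kappa>\frac12\ge\frac1M$, its diameter is at most $\sqrt2\min\{1,\kappa^s\}$. Since $\kappa^\theta\le z<1$, it follows for either sign of $s$ that
\[
\bigl(\diam T_{1,k}(P_\omega)\bigr)^\theta\le\sqrt2\,z^s .
\]
Multiplying by $m(P_\omega)=\prod_jp_{a_j}(\omega_j)$ and summing over $\omega$, we get
\begin{equation}\label{eq:moment}
\sum_{P\in\cP_n}m(P)\bigl(\diam T_{1,k}(P)\bigr)^\theta\le\sqrt2\prod_{j=k+1}^n\Bigl(\frac{Ma_j}z+(1-Ma_j)z\Bigr).
\end{equation}
Each factor is at most $q$, because $Ma_j\le p$ and $z<1$. \qed

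\section{Proof of Theorem~\ref{thm:ml}}\label{sec:ml}

Let $\rho_n$ be the function that equals $\mu(P)/m(P)$ on each $P\in\cP_n$. By Proposition~\ref{prop:main}(a),
\[
(T_{1,n})_*(\rho_nm)=\sum_{P\in\cP_n}\mu(P)\,m=m .
\]
On $P$ we have $|\rho-\rho_n|\le|\rho|_\theta(\diam P)^\theta$, since $\rho_n$ is the average of $\rho$ over $P$. Pushing forward does not increase total variation, so Proposition~\ref{prop:main}(b) with $k=0$ gives
\[
|(T_{1,n})_*\mu-m|\le\int|\rho-\rho_n|\,dm\le|\rho|_\theta\sum_{P\in\cP_n}m(P)(\diam P)^\theta\le\sqrt2\,|\rho|_\theta\,q^n .
\]
The second assertion follows by the triangle inequality. \qed

\begin{remark}
The upper bound on the parameters is needed here only on average. Suppose that $a_k\in[\underline a,\frac1M)$ for all $k$, and that $\frac1n\sum_{k=1}^na_k\le\overline a<\frac1{2M}$ for a given $n$. The proof of \eqref{eq:moment} is unchanged. For $k=0$, the inequality of arithmetic and geometric means bounds the product there by $q^n$. So Theorem~\ref{thm:ml} holds for this $n$, even if some of the maps have a mostly contracting center.
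\end{remark}

\section{Proof of Theorem~\ref{thm:fcb}}\label{sec:fcb}

\subsection{Exchanging futures}
Put $j=i_{l+1}$, and let $P(x)$ be the element of $\cP_j$ that contains $x$. By Proposition~\ref{prop:main}(a), the map $x\mapsto(P(x),T_{1,j}(x))$ is a Borel isomorphism from $X$ to $\cP_j\times X$ that carries $m$ to a product measure. Given $(x,y)\in X^2$, define $(x',y')$ by exchanging the second coordinates in this representation:
\[
x'\in P(x),\quad T_{1,j}(x')=T_{1,j}(y),\qquad
y'\in P(y),\quad T_{1,j}(y')=T_{1,j}(x).
\]
The map $(x,y)\mapsto(x',y')$ preserves $m\times m$. Moreover $H(x',x')=H(x',y)$, because $H$ depends on its second argument only through its image under $T_{1,j}$. Therefore
\begin{align*}
\int H(x,x)\,d\mu(x)&=\iint H(x,x)\rho(x)\rho(y)\,dm(x)\,dm(y)\\
&=\iint H(x',y)\rho(x')\rho(y')\,dm(x)\,dm(y).
\end{align*}
It remains to compare the last integrand with $H(x,y)\rho(x)\rho(y)$. We change one variable at a time, using $x'\in P(x)$, $y'\in P(y)$ and $\|\rho\|_\infty\le1+\sqrt2|\rho|_\theta$. The difference is at most
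\[
C\|F\|_\theta\Bigl(\sum_{r=1}^l\bigl(\diam T_{1,i_r}(P(x))\bigr)^\theta+(\diam P(x))^\theta+(\diam P(y))^\theta\Bigr).
\]
By Proposition~\ref{prop:main}(b), the integral of this expression with respect to $m\times m$ is at most
\[
\sqrt2\,C\|F\|_\theta\Bigl(\sum_{r=1}^lq^{j-i_r}+2q^j\Bigr)\le\sqrt2\,C\|F\|_\theta\Bigl(\frac1{1-q}+2\Bigr)q^{j-i_l}.
\]
This proves Theorem~\ref{thm:fcb}. \qed

\subsection{Decoupling a middle block}
For the CLT we need the following variant. Let $I=I_-\cup I_0\cup I_+$ be a finite set of nonnegative integers with $I_0\ne\emptyset$. Suppose that, for some $r\ge1$, we have $i'-i\ge r$ whenever $(i,i')$ lies in $I_-\times I_0$ or in $I_0\times I_+$. Given $F\colon X^I\to\bR$, let $H(x,y,w)$ be its value at the point whose $i$th coordinate is $T_{1,i}(x)$, $T_{1,i}(y)$ or $T_{1,i}(w)$, according as $i$ belongs to $I_-$, $I_0$ or $I_+$.

\begin{cor}\label{cor:middle}
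In this situation,
\[
\Bigl|\int H(x,x,x)\,d\mu(x)-\iint H(x,y,x)\,d\mu(x)\,d\mu(y)\Bigr|\le C\|F\|_\theta\,q^r .
\]
\end{cor}

\begin{proof}
Consider the integrals of $H(x,x,x)$, $H(x,y,y)$, $H(x,y,w)$ and $H(x,y,x)$ with respect to $\mu\times\mu\times\mu$. By Theorem~\ref{thm:fcb}, consecutive ones differ by at most $C\|F\|_\theta q^r$. In the second comparison we freeze $x$, and in the third we freeze $y$; freezing variables does not increase $\|F\|_\theta$. If a block to be separated is empty, the two integrals are equal.
\end{proof}

\section{Proof of Theorem~\ref{thm:clt}}\label{sec:clt}

We write $\bE$ also for integration with respect to $\mu$, and $\|\cdot\|$ for the operator norm of a matrix. Put
\[
W=W_N,\qquad b=2L\lambda_N^{-1/2},\qquad Y_i=\Sigma_N^{-1/2}\bar g_i\circ T_{1,i}\quad(0\le i<N).
\]
Then $W=\sum_iY_i$, $\bE Y_i=0$, and $\bE[WW^\tp]$ is the identity matrix. The supremum norm and the $\theta$-H\"older constant of $\Sigma_N^{-1/2}\bar g_i$ are both at most $b$.

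\subsection{A bound on the Stein operator}
The next lemma uses the telescoping method of Sunklodas, as adapted to dynamics in \cite{LS20}.

\begin{lemma}\label{lem:stein}
Let $A\in C^2(\bR^d)$ satisfy $\|D^2A(w)-D^2A(w')\|\le K|w-w'|$ for all $w,w'$. Then
\[
\bigl|\bE[\Delta A(W)-W^\tp\nabla A(W)]\bigr|\le CKNb^3 .
\]
\end{lemma}

\begin{proof}
Fix $0\le n<N$. For $k\ge-1$, with $i$ ranging over $\{0,\dots,N-1\}$, set
\[
U_k=\sum_{|i-n|=k}Y_i,\qquad V_k=\sum_{|i-n|>k}Y_i,\qquad\Gamma_k=\int_0^1D^2A(V_k+tU_k)\,dt .
\]
Thus $\Gamma_{-1}=D^2A(W)$, and $\Gamma_k=D^2A(0)$ for $k\ge N$. Since $V_{j-1}=V_j+U_j$, we have $\nabla A(W)-\nabla A(0)=\sum_{j\ge0}\Gamma_jU_j$. Let $\Gamma=\bE[D^2A(W)]$. Using $\bE Y_n=0$ and $W=\sum_{j\ge0}U_j$, we obtain
\begin{equation}\label{eq:stein}
\bE[Y_n^\tp\nabla A(W)]-\bE[Y_n^\tp\Gamma W]=\sum_{j\ge0}\bE[Y_n^\tp(\Gamma_j-\Gamma)U_j].
\end{equation}
Because $\bE[W^\tp\Gamma W]=\operatorname{tr}\Gamma=\bE\Delta A(W)$, the left side summed over $n$ equals $\bE[W^\tp\nabla A(W)-\Delta A(W)]$. So it suffices to bound \eqref{eq:stein} by $CKb^3$.

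Put $\delta_k=\Gamma_k-\Gamma_{k+1}$ and $\bar\delta_k=\delta_k-\bE\delta_k$. Then
\begin{equation}\label{eq:telescope}
\Gamma_j-\Gamma=\sum_{k\ge j}\bar\delta_k-\sum_{k=-1}^{j-1}\bE\delta_k .
\end{equation}
The arguments of $D^2A$ in $\Gamma_k$ and $\Gamma_{k+1}$ differ by $tU_k+(1-t)U_{k+1}$, so $\|\delta_k\|\le2Kb$. Also, $\delta_k$ is a function of the points $T_{1,i}(x)$ with $|i-n|\ge k$, and its $\theta$-H\"older constant in each of them is at most $2Kb$. By the product rule, both $Y_n^\tp\bar\delta_kU_j$ and $Y_n^\tp(\bE\delta_k)U_j$ are therefore of the form $F((T_{1,i}(x))_i)$ with $\|F\|_\theta\le CKb^3$.

Apply Corollary~\ref{cor:middle} with $I_0=\{n\}$ and $I_\pm=\{i\colon\pm(i-n)\ge j\}$. The decoupled integrals vanish because $\bE Y_n=0$. This gives
\begin{align*}
|\bE[Y_n^\tp(\bE\delta_k)U_j]|&\le CKb^3q^j\qquad(k\ge-1),\\
|\bE[Y_n^\tp\bar\delta_kU_j]|&\le CKb^3q^j\qquad(k\ge j).
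\end{align*}
Apply it again with $I_0=\{i\colon|i-n|\le j\}$ and $I_\pm=\{i\colon\pm(i-n)\ge k\}$. Now the decoupled integral vanishes because $\bE\bar\delta_k=0$, and
\[
|\bE[Y_n^\tp\bar\delta_kU_j]|\le CKb^3q^{k-j}\qquad(k\ge j).
\]
When the exponent of $q$ is zero, these bounds follow directly from $\|F\|_\infty\le CKb^3$. Since $\min\{q^j,q^{k-j}\}\le q^{k/2}$, inserting \eqref{eq:telescope} into \eqref{eq:stein} yields the bound
\[
CKb^3\Bigl(\sum_{k\ge0}(k+1)q^{k/2}+\sum_{j\ge0}(j+1)q^j\Bigr).
\]
Both series converge, which proves the lemma.
\end{proof}

\subsection{Smoothing}
Both $\bE|W|$ and $\bE|Z|$ are at most $\sqrt d$. If $b>1$, then $d_\cW(W,Z)\le2\sqrt d\le2\sqrt d\,b$ and the required bound holds. Assume $b\le1$, and let $h$ be $1$-Lipschitz. Following the semigroup approach of \cite{B90,G91}, put
\[
h_t(w)=\bE h(e^{-t}w+\sigma_tZ),\qquad\sigma_t=\sqrt{1-e^{-2t}},\qquad t>0.
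\]
This is the Ornstein--Uhlenbeck evolution of $h$. It is smooth, satisfies $\partial_th_t=\Delta h_t-w^\tp\nabla h_t$, and converges locally uniformly to $\bE h(Z)$ as $t\to\infty$. Differentiating the Gaussian density twice gives, for unit vectors $v$ and $v'$,
\[
v^\tp D^2h_t(w)v'=\frac{e^{-2t}}{\sigma_t^2}\,
\bE\bigl[\bigl(\langle v,Z\rangle\langle v',Z\rangle-\langle v,v'\rangle\bigr)h(e^{-t}w+\sigma_tZ)\bigr].
\]
Hence $D^2h_t$ is Lipschitz with constant at most $2e^{-3t}\sigma_t^{-2}\le e^{-t}/t$. Since $W$ is bounded, we may differentiate $\bE h_t(W)$ under the integral sign. Lemma~\ref{lem:stein} then gives
\[
|\bE h_{b^2}(W)-\bE h(Z)|\le CNb^3\int_{b^2}^\infty\frac{e^{-t}}t\,dt\le CNb^3(1+\log b^{-2}).
\]
On the other hand,
\[
|\bE h(W)-\bE h_{b^2}(W)|\le(1-e^{-b^2})\bE|W|+\sigma_{b^2}\bE|Z|\le(b^2+\sqrt2\,b)\sqrt d\le3\sqrt d\,b .
\]
Adding these estimates and using $b^{-2}\le\lambda_N$ proves the stated bound. The last assertion of the theorem follows because $\lambda_N\le4L^2N^2$, so that $\max\{1,\log\lambda_N\}=O(\log N)$. \qed

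\section{Proof of Theorem~\ref{thm:nearby}}\label{sec:nearby}

As in \cite{NTV18,LT26}, we compare $\Sigma_N$ with the covariance for the fixed map $f_a$, but we do so directly on correlations. Choose $0<\underline a<a<\overline a<\frac1{2M}$, and consider only parameters in $[\underline a,\overline a]$. Since $m$ is invariant, $\bar g_k=\bar g:=g-\int g\,dm$ for all $k$.

\subsection{Continuity of correlations}
Let $c_0=\int\bar g\bar g^\tp dm$, and for $j\ge1$ let
\[
c_j(a_1,\dots,a_j)=\int\bar g\,(\bar g\circ f_{a_j}\circ\cdots\circ f_{a_1})^\tp\,dm .
\]
Theorem~\ref{thm:fcb} with $n=2$ gives $\|c_j\|\le C_gq^j$, where $C_g$ does not depend on $j$ or on the parameters. By \eqref{eq:product},
\[
c_j(a_1,\dots,a_j)=\sum_{\omega\in\cA^j}\prod_{i=1}^jp_{a_i}(\omega_i)\int\bar g(\psi_\omega(y))\,\bar g(y)^\tp\,dm(y).
\]
In \eqref{eq:branches}, neither the central coordinate nor the choice of $i$ involves the parameter. So for fixed $y$ and $\omega$, the point $\psi_\omega(y)$ is a polynomial in $a_1,\dots,a_j$. By dominated convergence, $c_j$ is continuous. Writing $\tilde c_j=c_j(a,\dots,a)$, we conclude by dominated convergence for series that
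\[
\eta(\ve):=\sum_{j\ge1}\ \sup_{|a_1-a|,\dots,|a_j-a|\le\ve}\|c_j(a_1,\dots,a_j)-\tilde c_j\|\longrightarrow0\quad\text{as }\ve\to0 .
\]

\subsection{Linear growth of $\lambda_N$}
By the invariance of $m$,
\[
\Sigma_N=Nc_0+\sum_{j=1}^{N-1}\sum_{k=0}^{N-1-j}(c_j+c_j^\tp)(a_{k+1},\dots,a_{k+j}).
\]
Let $\Sigma=c_0+\sum_{j\ge1}(\tilde c_j+\tilde c_j^\tp)$. If $|a_k-a|\le\ve$ for all $k$, then
\begin{equation}\label{eq:cov}
\|\Sigma_N-N\Sigma\|\le2N\eta(\ve)+2C_g\sum_{j\ge1}jq^j .
\end{equation}

We show that $\Sigma$ is positive definite by the classical argument of Leonov \cite{Le61}. For the constant sequence $a_k=a$, the bound \eqref{eq:cov} holds with $\eta(0)=0$. In particular $\Sigma$ is positive semidefinite. Suppose that $v^\tp\Sigma v=0$ for a unit vector $v$, and put $\varphi=\langle v,\bar g\rangle$. By \eqref{eq:cov}, the sums $s_n=\sum_{k=0}^{n-1}\varphi\circ f_a^k$ are bounded in $L^2(m)$. So are the averages $\chi_N=\frac1N\sum_{n=1}^Ns_n$, which satisfy
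\[
\chi_N-\chi_N\circ f_a=\varphi-\frac1N\,s_N\circ f_a .
\]
Any weak limit point $\chi$ of $(\chi_N)$ therefore solves $\varphi=\chi-\chi\circ f_a$. This contradicts the hypothesis on $g$.

Let $\lambda>0$ be the least eigenvalue of $\Sigma$. Choose $\ve>0$ so that $[a-\ve,a+\ve]\subset[\underline a,\overline a]$ and $\eta(\ve)\le\lambda/4$. Then \eqref{eq:cov} gives $\lambda_N\ge\lambda N/2-O(1)$, and Theorem~\ref{thm:clt} gives $d_\cW(W_N,Z)=O(N^{-1/2}\log N)$. \qed

\end{document}
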